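# Sharp large deviation Local Limit Theorems and limits of general biconditioned Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for the local limit estimates of Kortchemski & Marzouk on nondecreasing random walks with a very small or a very large endpoint. In the latter case, regular variation on the real axis replaces analytic continuation. We then remove the restriction to bipartite maps from their theorem on uniform biconditioned maps. A uniform planar map with prescribed numbers of vertices and faces converges to the Brownian map, after an explicit rescaling, whenever both numbers tend to infinity, at any relative speed. This proves a conjecture of Curien, Kortchemski & Marzouk, and the prediction of Fusy & Guitter for general maps.

## 1. Introduction

This paper goes beyond the two theorems stated in the introduction of Kortchemski & Marzouk [KM]. The first is a local limit theorem for random walks, which we make sharp. The second is the convergence of uniform biconditioned bipartite maps. Its counterpart for all planar maps, Theorem 1.3, is our main result.

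### 1.1. Local limit theorems for extreme endpoints

Let $S_n$ be the sum of $n$ independent copies of a variable $\xi\in\mathbb Z_{\ge0}$ whose support is not contained in a coset of a proper subgroup of $\mathbb Z$. Write $G$ for its generating function and $\rho$ for the radius of convergence. For $0<b<\rho$, let $\xi^{(b)}$ have generating function $G(b\,\cdot)/G(b)$, and let $S^{(b)}$ be the corresponding walk. Given integers $x_n\to\infty$, define $b_n$ by $\mathbb E[\xi^{(b_n)}]=x_n/n$. The estimate in question is

$$\sup_{k\ge -x_n}\left|v_n\frac{b_n^{x_n+k}}{G(b_n)^n}\,\mathbb P(S_n=x_n+k)-\frac{1}{\sqrt{2\pi}}e^{-k^2/(2v_n^2)}\right|\longrightarrow0. \tag{1}$$

It is classical when $b_n$ converges in $(0,\rho)$, see [BB, Theorem 6.1.5]. Theorem 1.1 of [KM] proves it in two further cases:

- $x_n/n\to0$, provided that $\mathbb P(\xi=0)\mathbb P(\xi=1)>0$;
- $x_n/n\to\infty$, provided that $G$ is $\Delta$-analytic and $G(\rho-z)\sim cz^{-\alpha}$ for complex $z\to0$.

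Fernández & Maciá [FM] treat large endpoints for a different class of series, whose tilted laws are asymptotically Gaussian.

**Theorem 1.1.**

*(i) The small endpoint regime. Assume that $\mathbb P(\xi=0)>0$ and $x_n/n\to0$. Let $i_0$ be the least positive element of the support. Let $j_0$ be the least integer such that the part of the support in $[1,j_0]$ has greatest common divisor $1$. Then (1) holds with $v_n^2=i_0x_n$ if and only if $x_n/n^{1-i_0/j_0}\to\infty$.*

*(ii) The large endpoint regime. Assume that $\rho<\infty$ and that $G(\rho-z)$ varies regularly with index $-\alpha<0$ as $z\downarrow0$. Then (1) holds with $v_n^2=x_n^2/(\alpha n)$ for every sequence such that $x_n/n\to\infty$ if and only if both of the following hold as $b\uparrow\rho$:*

- *(A) for some $k\ge1$, $\max_j\mathbb P(S_k^{(b)}=j)=O(\rho-b)$;*
- *(B) for every root of unity $\zeta\neq1$, $\limsup|G(\zeta b)|/G(b)<1$.*

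These conditions play the roles of Gnedenko's bounded density condition and of the Prokhorov–Rozanov equidistribution condition in the classical theory.

**Remark 1.2.**

1. The hypotheses of [KM] give $|G(w)|=O(|\rho-w|^{-\alpha})$ for $|w|<\rho$. This implies (B), and also (A) for $k>1/\alpha$ by Cauchy's formula.
2. Both conditions hold whenever $\rho^j\mathbb P(\xi=j)$ varies regularly with index $\alpha-1$. For $r>1$ close to $1$, the law of $\xi^{(b)}$ has $\ell^r$ norm $O((\rho-b)^{1-1/r})$, so the Hausdorff–Young inequality gives (A). The laws of $\xi^{(b)}$ and $\xi^{(b)}+1$ merge in total variation, which gives (B).
3. They also hold if $\rho^j\mathbb P(\xi=j)$ is proportional to the indicator of the perfect squares (take $k=5$), although $G$ then has a natural boundary.

### 1.2. Scaling limits of general biconditioned maps

All maps here are planar and rooted, with loops and multiple edges allowed. We write $V(M)$ for the vertex set of a map, $d_{\rm gr}$ for its graph distance and $p_{\rm unif}$ for the uniform probability on $V(M)$.

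The Brownian map was identified as the limit of quadrangulations by Le Gall [LG] and Miermont [Mie]. Among non-bipartite models, it is known to be the limit of uniform maps with $n$ edges [BJM], and of regular critical Boltzmann maps with fixed weights and one size constraint [AA].

Fusy & Guitter [FG] predicted the growth of distances when the numbers of vertices and faces are both fixed. Theorem 1.2 of [KM] confirms this for bipartite maps. For general maps with $o(n)$ faces, convergence to the Brownian map is Conjecture 18 of [CKM]. We know of no earlier proof for general maps in any regime.

For $x\in(0,1)$, let $p\in(0,1)$ and $q=1-p$ be the unique solution of

$$x=\frac{p^2(1+q)}{1-pq},\qquad\text{equivalently}\qquad 1-x=\frac{q^2(1+p)}{1-pq}, \tag{2}$$

and set

$$\widehat S(x)=\frac{3q^2(1-pq)}{2p^2}.$$

**Theorem 1.3.** *Assume that $K_n\to\infty$ and $n-K_n\to\infty$. Let $M_n$ be uniformly distributed on the set of all planar maps with $n$ edges and $K_n+2$ vertices, and thus $n-K_n$ faces. Then*

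$$\left(V(M_n),\ \left(\frac{\widehat S(K_n/n)}{n}\right)^{1/4}d_{\rm gr},\ p_{\rm unif}\right)$$

*converges in distribution to the standard Brownian map for the Gromov–Hausdorff–Prokhorov topology.*

**Remark 1.4.**

1. As $x\to0$ we have $\widehat S(x)\sim3/x$ and $\widehat S(1-x)\sim3x/4$. The scale of distances is therefore $(K_n/3)^{1/4}$ if $K_n=o(n)$, and $(4n^2/(3F_n))^{1/4}$ if there are $F_n=o(n)$ faces. These are the exponents of [FG], and the second case is the conjecture of [CKM].
2. The value $\widehat S(1/2)=9/8$ is the constant of [BJM]. The scale $(K_n/3)^{1/4}$ is that of triangulations with $K_n$ vertices [LG].

To prove the theorem, we delete the edges whose two ends are at the same distance from a marked vertex. What remains is bipartite, and is coded by a labelled tree. Its label increments are no longer uniform, so the criterion of [Mar2] used in [KM] does not apply. We replace it by an invariance principle for trees with prescribed displacements. We check its hypotheses by comparing a bridge with a free walk, as in [KM], but the walk is now two-dimensional and its law degenerates as $K_n/n\to0$ or $1$.

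### 1.3. Open questions

We only treat the uniform distribution on maps. Theorem 3.1 is not specific to it, but other non-bipartite face weights would need new local estimates. Non-bipartite maps with a prescribed degree sequence are not covered either.

### 1.4. Plan of the paper

Theorem 1.1 is proved in Sec. 2, and the invariance principle for labelled trees in Sec. 3. Theorem 1.3 is proved in Sec. 4, apart from a moment computation given in Appendix A.

We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Constants never depend on $n$, nor in Sec. 4 on $p$. They may depend on the order of a moment.

## 2. Local Limit Theorems

We use Fourier inversion in the following standard form.

**Lemma 2.1.** *Let $\Sigma_n\in\mathbb Z^d$ have characteristic function $\chi_n$. Let $\Delta_n$ be diagonal matrices whose diagonal entries tend to $+\infty$, and let $g$ be a nondegenerate centred Gaussian density. If $\Delta_n^{-1}(\Sigma_n-\mu_n)$ converges in distribution to $g$ and*

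$$\lim_{A\to\infty}\limsup_{n\to\infty}\ \det\Delta_n\int_{t\in[-\pi,\pi]^d,\ |\Delta_nt|>A}|\chi_n(t)|\,dt=0, \tag{3}$$

*then*

$$\sup_{z\in\mathbb Z^d}\left|\det\Delta_n\,\mathbb P(\Sigma_n=z)-g(\Delta_n^{-1}(z-\mu_n))\right|\to0. \tag{4}$$

*Conversely, if $d=1$ and (4) holds, then $\chi_n(t)\to0$ for every $t\notin2\pi\mathbb Z$.*

*Proof.* The supremum in (4) is at most the $L^1$ distance between the Fourier transform of $g$ and the rescaled characteristic function restricted to $\Delta_n[-\pi,\pi]^d$. This distance tends to $0$ by (3).

For the converse, Scheffé's argument turns (4) into convergence in $\ell^1$. Hence
$$|1-e^{\mathrm it}||\chi_n(t)|\le\sum_z|\mathbb P(\Sigma_n=z)-\mathbb P(\Sigma_n=z-1)|\to0.\qquad\square$$

Note that (1) is (4) for $\Sigma_n=S_n^{(b_n)}$.

### 2.1. The small endpoint regime

*Proof of Theorem 1.1(i).* Here $b_n\to0$, and $\mathbb E[(\xi^{(b_n)})^\kappa]\sim c\,i_0^\kappa b_n^{i_0}$ for $\kappa\ge1$, where $c=\mathbb P(\xi=i_0)/\mathbb P(\xi=0)$. So $x_n\asymp nb_n^{i_0}$, the variance of $S_n^{(b_n)}$ is equivalent to $i_0x_n$, and Lyapunov's central limit theorem applies. The condition in the statement is equivalent to $nb_n^{j_0}\to\infty$.

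Let $\phi_n$ be the characteristic function of $\xi^{(b_n)}$. Keeping only the pairs of values $\{0,k\}$ in the expansion of $1-|\phi_n|^2$ gives

$$|\phi_n(t)|^n\le\exp\Big(-c'n\sum_{k\le j_0:\ \mathbb P(\xi=k)>0}b_n^k(1-\cos kt)\Big).$$

For $|t|\le\pi/i_0$, this is at most $\exp(-c''x_nt^2)$. On the rest of $[-\pi,\pi]$, the sum of the terms $1-\cos kt$ is bounded below, so it is at most $\exp(-c''nb_n^{j_0}-c''x_n(1-\cos i_0t))$. The integral of this last bound is $O(x_n^{-1/2}\exp(-c''nb_n^{j_0}))$. Thus $nb_n^{j_0}\to\infty$ implies (3).

Suppose instead that $nb_n^{j_0}$ is bounded along a subsequence. Then $j_0>i_0$, and the support in $[1,j_0)$ has a common divisor $d\ge2$. Along this subsequence $\phi_n(2\pi/d)=1+O(b_n^{j_0})=1+O(1/n)$. Its $n$-th power does not tend to $0$, so (1) fails by Lemma 2.1. $\square$

### 2.2. The large endpoint regime

*Proof of Theorem 1.1(ii).* Write $b=\rho e^{-1/L}$ and let $\phi_L$ be the characteristic function of $\xi^{(b)}$. Regular variation gives $\mathbb E[e^{s\xi^{(b)}/L}]\to(1-s)^{-\alpha}$ for $s<1$ as $L\to\infty$. So $\xi^{(b)}/L$ converges, with all its moments, to a Gamma law.

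In particular, the parameter of $b_n$ satisfies $L_n\sim x_n/(\alpha n)$, and the central limit theorem holds with $v_n^2\sim\alpha nL_n^2$. A Taylor expansion also gives $c,\delta>0$ such that $|\phi_L(t)|\le e^{-cL^2t^2}$ for $|t|\le\delta/L$ and $L$ large.

*Sufficiency.* By (A) and Parseval's identity, $\int_{-\pi}^\pi|\phi_L|^{2k}\lesssim1/L$. It is enough to find $\eta>0$ such that, for large $L$,

$$|\phi_L(t)|\le1-\eta\qquad\text{for }\delta/L\le|t|\le\pi. \tag{5}$$

Indeed, this range then contributes $O(\sqrt n(1-\eta)^{n-2k})$ to (3).

Put $\psi_L=(1-|\phi_L|^2)^{1/2}$. Then $\sqrt2\,\psi_L(t)$ is the $L^2$ norm of $1-e^{\mathrm it\tilde\xi}$, where $\tilde\xi$ is the difference of two independent copies of $\xi^{(b)}$. So $\psi_L$ is subadditive and $\psi_L(t)\le CL|t|$.

If (5) fails, then $\psi_L(t_L)\to0$ along some sequence $L\to\infty$, with $\delta/L\le|t_L|\le\pi$. For any fixed $M$, the subset $\{\psi_L\le1/2\}$ of the circle eventually contains the arcs of radius $1/(4CL)$ centred at $0,t_L,\dots,Mt_L$. This set has measure $O(1/L)$, so two of the arcs meet if $M$ is large enough.

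After extraction, we can therefore write $t_L=t_0+s_L/L$, where $t_0\in(2\pi/d)\mathbb Z$ for some fixed $1\le d\le M$, and $s_L\to s$. Now $\psi_L(ds_L/L)=\psi_L(dt_L)\to0$. Hence $|1-\mathrm ids|^{-\alpha}=1$, that is $s=0$. It follows that $\psi_L(t_0)\to0$, and (B) forces $t_0=0$. This contradicts $L|t_L|\ge\delta$.

*Necessity.* Fix $n$. Given $b$, let $b'\ge b$ be the least parameter for which $n\mathbb E[\xi^{(b')}]$ is an integer. As $b\uparrow\rho$ we have $\rho-b'\sim\rho-b$. So, uniformly in $j$,

$$\mathbb P(S_n^{(b)}=j)\le\left(\frac{G(b')}{G(b)}\right)^n\mathbb P(S_n^{(b')}=j)=(1+o(1))\,\mathbb P(S_n^{(b')}=j).$$

In particular the two laws merge in total variation. If (A) fails, we can thus choose $x_n\ge n^2$ with $v_n\max_j\mathbb P(S_n^{(b_n)}=j)\ge1$. If (B) fails at $\zeta$, we can choose $x_n\ge n^2$ with $|G(\zeta b_n)/G(b_n)|^n\ge1/2$. In either case (1) fails for the resulting sequence. $\square$

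## 3. Labelled trees with prescribed displacements

### 3.1. Model and statement

For each $n$, fix real vectors $z^i=(z^i_1,\dots,z^i_{k_i})$, for $1\le i\le I$, with $k_i\ge2$. Let $\mathcal T$ be uniform among the plane trees whose internal vertices are numbered $1,\dots,I$ and in which vertex $i$ has $k_i$ children.

We call the edge from $i$ to its $j$-th child the *slot* $(i,j)$, and give it displacement $z^i_j$. For a vertex $v$, let $|v|$ be its height and $\ell(v)$ the sum of the displacements between the root and $v$. Let $\vartheta(v)$ be the proportion of leaves that come strictly before $v$ in depth-first order. Set

$$N=\sum_ik_i,\quad\sigma^2=\sum_ik_i(k_i-1),\quad\beta^2=\sum_{i,j}(z^i_j)^2,\quad T=\frac N\sigma,\quad\Theta^2=\frac{2\beta^2}{\sigma}.$$

We assume that there are $m=m_n\to\infty$ and $\lambda=\lambda_n\ge1$ such that:

- **(H1)** $N\asymp\lambda m$ and $\sigma^2\asymp\beta^2\asymp\lambda^2m$;
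- **(H2)** $\sum_i(k_i+\max_j(z^i_j)^2)^\kappa\lesssim\lambda^\kappa m$ for every integer $\kappa\ge1$;
- **(H3)** $|\sum_{i,j}z^i_j|\le\lambda^{3/2}m^{2/3}$ and $\min_ik_i\ge\lambda m^{-3}$.

Thus $T\asymp\sqrt m$ and $\Theta^2\asymp\lambda T$. No relation between $\lambda$ and $m$ is required.

Let $\mathbf e$ be the standard Brownian excursion. Given $\mathbf e$, let $Z$ be the continuous centred Gaussian process with $\mathrm{Cov}(Z_s,Z_t)=\min_{[s,t]}\mathbf e$ for $s\le t$.

**Theorem 3.1.** *Under (H1)–(H3), the set $\{(\vartheta(v),|v|/(2T),\ell(v)/\Theta):v\in\mathcal T\}$ converges in distribution, for the Hausdorff distance, to $\{(t,\mathbf e_t,Z_t):0\le t\le1\}$.*

The proof uses the line-breaking bijection, which goes back to Foata & Fuchs [FF]. Blanc-Renaudie [BR] applied it to trees with given degrees. Addario-Berry, Donderwinkel, Goldschmidt & Mitchell [ADGM] applied it to globally centred snakes with fixed offspring and displacement laws. We follow their general strategy, with estimates that are uniform in $\lambda$.

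### 3.2. Line-breaking

Number the leaves uniformly at random, and let $\mathcal T_r$ be the subtree spanned by the root and the first $r$ leaves. List the slots on the path from the root to leaf $1$, then those on the path from $\mathcal T_1$ to leaf $2$, and so on. This gives an ordering $s_1,\dots,s_N$ of all the slots.

Call $t$ a *repeat* if $s_t$ belongs to the same internal vertex as an earlier slot, and let $\tau_1<\tau_2<\cdots$ be the repeats. The path from $\mathcal T_r$ to leaf $r+1$ occupies the times $[\tau_r,\tau_{r+1})$.

Every ordering comes from exactly one tree with numbered leaves. Indeed, the slot $s_t$ leads to the next leaf if $t=N$ or $t+1$ is a repeat, and to the vertex of $s_{t+1}$ otherwise. So the ordering is uniformly distributed.

For a slot $s=(i,j)$, write $k(s)=k_i$, $j(s)=j$ and $z(s)=z^i_j$. A slot is *free* at time $t$ if it has not yet appeared but its vertex has. The number of free slots is

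$$\Phi_t=\sum_{l\le t}(k(s_l)-1)-\sum_{r:\ \tau_r\le t}k(s_{\tau_r}). \tag{6}$$

Given the past, $t+1$ is a repeat with probability $\Phi_t/(N-t)$.

Let $f$ be one of the functions $(k-1)/\lambda$, $(j-1)/\lambda$ and $z/\sqrt\lambda$. Their averages $\bar f$ over all slots are respectively $\sigma^2/(\lambda N)$, $\sigma^2/(2\lambda N)$ and $O(m^{-1/3})$. By (H2), all their moments are bounded and $\max|f|\lesssim m^{1/100}$.

A convex function of a sample sum has smaller mean without replacement than with replacement [Hoe, Theorem 4]. The Marcinkiewicz–Zygmund inequality and a dyadic decomposition therefore give, for $\kappa>2$ and $t_0+g\le N$,

$$\mathbb E\Big[\max_{t\le g}\Big|\sum_{l=t_0+1}^{t_0+t}(f(s_l)-\bar f)\Big|^\kappa\Big]\lesssim g^{\kappa/2}. \tag{7}$$

**Lemma 3.2.** *Fix $r$, and divide lengths by $2T$ and labels by $\Theta$. Then $\mathcal T_r$ converges in distribution to the subtree of the tree coded by $\mathbf e$ that is spanned by the root and $r$ independent uniform times, labelled by $Z$. The convergence is that of the plane shape, of the lengths of the segments and, uniformly, of the labels along them.*

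*Proof.* Let $s'_1,s'_2,\dots$ be the slots that occur at non-repeat times. Given the past, a slot conditioned not to be a repeat is uniform among the slots of the unvisited vertices. This law depends only on the earlier terms of $s'$. We may therefore sample $s'$ first. Given $s'$, the slot $s_{t+1}$ equals each free slot with probability $1/(N-t)$, and otherwise equals the next term of $s'$.

Fix $A>0$. The expected number of repeats before time $AT$ is at most $(AT)^2\sigma^2/(N(N-1))=O(1)$. So on this time scale $s'$ is obtained from $s$ by deleting a tight number of terms. Since $T^2\lesssim N$, the sequence $s$ is itself obtained from an i.i.d. uniform sequence by deleting a tight number of duplicates. These deletions are negligible because $\max|f|=o(\sqrt T)$.

The drift of the displacements over $AT$ steps is $O(\sqrt\lambda\,m^{1/6})=o(\Theta)$, and $T\beta^2/N=\Theta^2/2$. By Donsker's theorem under Lyapunov's condition, $(\sqrt2\,\Theta^{-1}\sum_{l\le xT}z(s'_l))_{x\ge0}$ converges to a standard Brownian motion. By (7), uniformly for $t\le AT$,

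$$\sum_{l\le t}(k(s'_l)-1)=\frac{t\sigma^2}N+o_{\mathbb P}(\lambda T),\qquad\sum_{l\le t}(j(s'_l)-1)=\frac{t\sigma^2}{2N}+o_{\mathbb P}(\lambda T).$$

Given $s'$, the probability of a repeat at time $xT$ is thus $(x+o(1))/T$. The repeated slot is uniform among the free ones. In the limit, the rescaled repeats form a Poisson process of intensity $x\,dx$. Each new branch is attached at a uniform point of the earlier ones, on a side given by an independent fair coin. This conditional limit does not depend on $s'$, so it is independent of the Brownian motion.

By Aldous [Ald], this construction gives the plane subtrees spanned by uniform times in the tree coded by $2\mathbf e$. Brownian motion indexed by that tree is $\sqrt2Z$. $\square$

### 3.3. Tightness

Let $\pi_r(v)$ be the last ancestor of $v$ in $\mathcal T_r$, where a vertex counts as its own ancestor. Let $\delta_r(v)$ be the maximum, over the ancestors $v'$ of $v$, of

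$$\frac{|v'|-|\pi_r(v')|}{T}+\frac{|\ell(v')-\ell(\pi_r(v'))|}{\Theta}.$$

**Lemma 3.3.** *For every $\varepsilon>0$, $\limsup_n\mathbb P(\max_v\delta_r(v)>\varepsilon)\to0$ as $r\to\infty$ along powers of $2$.*

*Proof.* We first show that, for every $\kappa$, uniformly for $r\le m^{1/4}$ and $n$ large,

$$\mathbb P\big(\delta_r(\text{leaf }r+1)>r^{-1/8}\big)\lesssim r^{-\kappa}. \tag{8}$$

We may assume that $r$ is large. Put $t_0=\lceil r^{2/5}T\rceil$ and $g=\lceil r^{-1/3}T\rceil$, so that $t_0+(r+1)g=o(N)$.

By (7), outside an event of probability $O(r^{-\kappa})$ we have $\sum_{l\le t_0}(k(s_l)-1)\asymp\lambda t_0$. As long as the running sum obeys this upper bound, each step is a repeat with probability $O(t_0/m)$. The number of such repeats up to time $t_0$ is dominated by a binomial variable of mean $O(r^{4/5})$. After discarding a further event of probability at most $e^{-r}$, we thus have $\tau_r>t_0$.

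Since $r\max_ik_i=o(\lambda t_0)$, formula (6) now gives $\Phi_t\gtrsim\lambda t_0$ for $t_0\le t<\tau_{r+1}$. Consider the $r+1$ consecutive windows of length $g$ that follow $t_0$. The probability that a given window precedes $\tau_{r+1}$ and contains no repeat is at most $e^{-ct_0g/m}\le e^{-c'r^{1/15}}$. If this happens for no window, then $[\tau_r,\tau_{r+1})$ lies within two consecutive windows.

Two consecutive windows have total length $O(r^{-1/3}T)$. By (7) and (H3), the oscillation over them of the partial sums of $z(s_l)$ has $L^{\kappa'}$ norm $O(\sqrt{\lambda g})=O(r^{-1/6}\Theta)$, for every $\kappa'$. Markov's inequality and a union bound over the windows prove (8).

By symmetry, (8) holds for every leaf whose number exceeds $r$. Hence
$$\mathbb P\Big(\max_{v\in\mathcal T_{2r}}\delta_r(v)>r^{-1/8}\Big)\lesssim1/r.$$

Let $r_*$ be the largest power of $2$ not exceeding $m^{1/4}$. By (8) with $\kappa=20$, the expected number of leaves with $\delta_{r_*}>r_*^{-1/8}$ is $O(\lambda m^{-4})$. If an internal vertex satisfies this inequality, then so do all the leaves descending from it, and by (H3) there are at least $\lambda m^{-3}$ of them. This has probability $O(1/m)$. Finally, $\delta_{r_*}$ increases by $o(1)$ from a parent to a leaf, uniformly.

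Summing over the scales $r,2r,\dots,r_*$ gives $\max_v\delta_r(v)\le Cr^{-1/8}+o(1)$ with probability at least $1-C/r-o(1)$. $\square$

*Proof of Theorem 3.1.* Let $v_{(1)},\dots,v_{(r)}$ be the leaves of $\mathcal T_r$ in depth-first order, and put $v_{(0)}=v_{(r+1)}=$ the root. Consider the finite set
$$\Gamma_{n,r}=\{(i/r,\ |v_{(i)}|/(2T),\ \ell(v_{(i)})/\Theta):1\le i\le r\}.$$
By Lemma 3.2 and the Glivenko–Cantelli theorem, it converges in distribution to the graph of $(\mathbf e,Z)$ as $n\to\infty$ and then $r\to\infty$. It remains to show that, in the same limit, it is close in probability to the set in the statement.

First, $\max_{1\le i\le r}|\vartheta(v_{(i)})-i/r|$ tends to $0$. Second, if $v$ is visited between $v_{(i)}$ and $v_{(i+1)}$, then $\pi_r(v)$ lies on the path joining them. By Lemma 3.2, the oscillations of height and label along these paths are bounded in the limit by those of $(\mathbf e,Z)$ between consecutive uniform times. The latter vanish as $r\to\infty$. Lemma 3.3 controls the difference between $v$ and $\pi_r(v)$, which completes the proof. $\square$

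## 4. Random planar maps

From now on $K=K_n$ and $F=n-K$, and $p,q$ are given by (2) with $x=K/n$. We set
$$\lambda=q^{-2},\qquad m=q^2K.$$
By (2), $m\asymp np^2q^2\asymp\min(K,F)\to\infty$.

### 4.1. Bijection with decorated trees

A plane tree is *well-labelled* if its root has label $0$ and, at each internal vertex, the displacements $z_1,\dots,z_k$ of the children are integers such that $z_1\ge-1$, $z_{j+1}\ge z_j-1$ and $z_k=0$.

The results of [BDG] and [JS] combine into a bijection between such trees and bipartite maps with a marked vertex $v_\star$ and a marked unoriented edge. It has the following properties, see [Mar1].

- **(P1)** The tree and the map have the same number of edges. The leaves are the vertices other than $v_\star$, and $d_{\rm gr}(v,v_\star)=\ell(v)-\min\ell+1$.
- **(P2)** An internal vertex with $k$ children corresponds to a face of degree $2k$ with a distinguished side. Around this face, the distance to $v_\star$ moves by $\pm1$. Up to a shift, its $k$ down-steps start from $z_1,\dots,z_k$, and the last one is the distinguished side.
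- **(P3)** Identify each vertex of the tree with its last descendant leaf, and write $[v,v']$ for cyclic intervals in depth-first order. Then
$$d_{\rm gr}(v,v')\le\ell(v)+\ell(v')+2-2\max\Big(\min_{[v,v']}\ell,\ \min_{[v',v]}\ell\Big).$$

In a general map with a marked vertex $v_\star$, call an edge *level* if its ends are equidistant from $v_\star$. Deleting the level edges leaves a connected bipartite map with the same vertices and the same distances to $v_\star$. Conversely, these distances do not change if we draw, inside the faces, non-crossing chords between corners equidistant from $v_\star$.

Accordingly, define a *cell* $\mathfrak c$ to be the following data, up to deformation:

- a polygon with $2k(\mathfrak c)\ge2$ sides, whose corners carry integer levels that move by $\pm1$ along each side;
- a distinguished side, going from level $0$ to level $-1$;
- non-crossing chords between corners of equal level, loops and parallel chords being allowed.

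Let $f(\mathfrak c)$ be its number of regions, and let $z_j(\mathfrak c)$ be the starting levels of its down-steps, as in (P2). Cells correspond to the groups of faces joined by flagged edges in the mobiles of [BDG].

We obtain a bijection between general maps with a marked vertex and a marked non-level edge, and *decorated trees*. These are plane trees in which each vertex with $k\ge1$ children carries a cell with $k(\mathfrak c)=k$. The faces of the map are the regions of the cells. The distance formula in (P1) still holds, and so does (P3), since adding edges can only decrease distances.

**Lemma 4.1.** *Let $A$ and $B$ be the power series in $R,u$, without constant term, defined by*
$$A=\frac R{1-A-B},\qquad B=\frac u{1-2A-B}.$$
*Put $Q=1-A-B$, $W_1=Q-A$ and $W_2=Q-B$. Then*

$$H:=\sum_{\mathfrak c}R^{k(\mathfrak c)-1}u^{f(\mathfrak c)}=\frac BQ,\qquad\frac1{1-H}=\frac Q{W_2}=1+\frac u{W_1W_2}.$$

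*Proof.* Follow the boundary of the region adjacent to the distinguished side, omitting that side. This gives a path from $-1$ to $0$ whose steps $\pm1$ are sides and whose steps $0$ are chords. Behind each chord lies another region. Its remaining boundary is a path of the same kind, possibly empty, with total displacement $0$. Iterating codes cells bijectively by finite plane trees of paths.

Let $B$ count what can lie behind a chord, so that the steps $+1,0,-1$ have weights $1,B,R$. The series $A$ of paths from $0$ stopped on first hitting $-1$ satisfies $A=R+BA+A^2$, that is $A=R/Q$. Paths stopped on first hitting $+1$ have series $A/R=1/Q$. So paths with displacement $j$ have series

$$P_j=Q^{-j}/W_1\quad(j\ge0),\qquad P_j=A^{|j|}/W_1\quad(j\le0). \tag{9}$$

Finally $B=uP_0$ and $H=uP_1$. $\square$

### 4.2. A bivariate bridge

The following values come from the parametrisation used to count maps by vertices and faces [Arq, BCR]. With $\omega=1/(2(1-pq))\in[1/2,2/3]$, set

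$$a=\omega p^2,\quad b=\omega q^2,\quad w_1=\omega q(1+p),\quad w_2=\omega p(1+q),\quad R_0=a\omega,\quad u_0=bw_1.$$

Then $1-a-b=\omega$, $1-2a-b=w_1$, $1-a-2b=w_2$ and $1-2a-2b=2\omega pq$.

**Lemma 4.2.** *At $(R_0,u_0)$ we have $A=a$, $B=b$ and $H=q^2$. For some absolute $\varepsilon\in(0,1)$, the series converge at $(R_0(1+\varepsilon q^2),u_0(1+\varepsilon p^2))$, and there $W_1\ge w_1/2$ and $W_2\ge w_2/2$.*

*Proof.* The series $A,B$ have nonnegative coefficients and are obtained by iterating their equations from $(0,0)$. So if $a',b'\ge0$ and $2a'+b'<1$, then $A\le a'$ and $B\le b'$ whenever $0\le R\le a'(1-a'-b')$ and $0\le u\le b'(1-2a'-b')$.

In particular, the vector $\delta=(a-A,b-B)$ is nonnegative at $(R_0,u_0)$. By convexity,
$$\delta\le\begin{pmatrix}p^2&p^2\\ 2q/(1+p)&q/(1+p)\end{pmatrix}\delta,$$
where the matrix is the Jacobian of the iteration at $(a,b)$. Its diagonal entries are less than $1$, and the identity minus this matrix has determinant $2pq/(1+p)>0$. Its spectral radius is therefore less than $1$, and $\delta=0$.

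Next take $a'=a+4\varepsilon\omega p^2q$ and $b'=b+6\varepsilon\omega pq^2$. Expanding gives
$$\frac{a'(1-a'-b')}{R_0}=1+\varepsilon q^2(4-2p+O(\varepsilon)),\qquad\frac{b'(1-2a'-b')}{u_0}=1+\varepsilon p^2\,\frac{4+O(\varepsilon)}{1+p}.$$
Both $a'-a$ and $b'-b$ are $O(\varepsilon pq)$, so the second claim holds for small $\varepsilon$. $\square$

A *block* is a random finite list of cells, possibly empty, which equals a given list with probability $(1-q^2)\prod R_0^{k(\mathfrak c)-1}u_0^{f(\mathfrak c)}$. Let $X$ and $Y$ be the sums of $k(\mathfrak c)-1$ and of $f(\mathfrak c)$ over a block. Evaluating all series at $(R_0x,u_0y)$, and writing $V_i=W_i/w_i$, we get

$$\varphi(x,y):=\mathbb E[x^Xy^Y]=\frac{1-q^2}{1-H}=1-q^2+\frac{q^2y}{V_1V_2}. \tag{10}$$

By Lemma 4.2, $\mathbb E[(1+\varepsilon q^2)^X(1+\varepsilon p^2)^Y;\,Y>0]\le8q^2$. Hence, for every $\kappa\ge1$,

$$\mathbb E[(q^2X+p^2Y)^\kappa]\lesssim q^2. \tag{11}$$

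We have $RH=AB$. The map $(A,B)\mapsto(R,u)=(AQ,BW_1)$ has Jacobian determinant $J=W_1^2-B(1-B)$, and inverting its differential gives

$$J\,\partial_R(RH)=B(1-2B),\qquad J\,\partial_u(RH)=A(1-2A). \tag{12}$$

At $(R_0,u_0)$ we have $J=2\omega^2pq^2$, $1-2b=2\omega p$ and $1-2a=2\omega q$. So $\partial_R(RH)=1$ there, and

$$\mathbb E[X]=1,\qquad\mathbb E[Y]=\frac{q^2(1+p)}{p^2(1+q)}=\frac FK.$$

Take $K$ independent blocks. Let $\Sigma_l$ be the sum of the vectors $(X,Y)$ of the first $l$ of them, and put $\widehat{\mathbb P}=\mathbb P(\,\cdot\mid\Sigma_K=(K,F))$.

**Lemma 4.3.** *Mark a uniform vertex $v_\star$ of $M_n$, then a uniform non-level edge, and forget the root. The multiset of cells of the resulting decorated tree has the law of the multiset of cells of the $K$ blocks under $\widehat{\mathbb P}$. Given this multiset, the decorated tree is uniform.*

*Proof.* A map with these two marks has no nontrivial automorphism, so it has exactly $2n$ rootings. If its tree has $I$ internal vertices, then it has $I+K$ non-level edges. Every decorated tree with $K+1$ leaves and $F$ regions thus has probability proportional to $1/(I+K)$. This proves the second claim.

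A multiset with multiplicities $(n_{\mathfrak c})$ can occur if and only if $\sum n_{\mathfrak c}(k(\mathfrak c)-1)=K$ and $\sum n_{\mathfrak c}f(\mathfrak c)=F$. By the cycle lemma, it comes from $(I+K)!/((K+1)!\prod n_{\mathfrak c}!)$ decorated trees. Its probability is therefore proportional to $(I+K-1)!/\prod n_{\mathfrak c}!$.

Up to a factor depending only on $K$, this is the number of ways of arranging the multiset into $K$ lists. Each arrangement has probability $(1-q^2)^KR_0^Ku_0^F$ under $\mathbb P$. $\square$

### 4.3. Local estimates

Since $\mathbb E[X]=1$, the function $\varphi^*=x\,\partial_x\varphi$ is the generating function of $(X,Y)$ biased by $X$.

**Lemma 4.4.** *For $x=e^{\mathrm is}$ and $y=e^{\mathrm it}$ with $s,t\in[-\pi,\pi]$,*

$$1-|\varphi|^2\gtrsim q^2\min\Big(1,\frac{s^2}{q^4}+\frac{t^2}{p^4}\Big),\qquad\iint|\varphi^*||\varphi|^3\,ds\,dt\lesssim p^2q^2. \tag{13}$$

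*Moreover, if $q\le1/2$, then for all $|x|,|y|\le1$,*

$$|H|\lesssim q^2\big(1+|1-x|/q^2\big)^{-1/2}. \tag{14}$$

*Proof.* Let $|x|,|y|\le1$, and put $\delta_a=a-A$ and $\delta_b=b-B$. Since $|A|\le a$ and $|B|\le b$, we have $\operatorname{Re}\delta_a\ge|\delta_a|^2/(2a)$ and $\operatorname{Re}\delta_b\ge0$. So
$$V_1=1+\frac{2\delta_a+\delta_b}{w_1}\qquad\text{and}\qquad V_2=1+\frac{\delta_a+2\delta_b}{w_2}$$
have real part at least $1$. The equations of Lemma 4.1 give $B=by/V_1$ and $W_1^2=(1-B)^2-4R$, whence

$$4R_0(1-x)=w_1^2(V_1^2-1)-\delta_b(2-b-B). \tag{15}$$

Expanding $u=BW_1$ gives

$$u_0(1-y)=-2b\delta_a+2\omega pq\,\delta_b+\delta_b(2\delta_a+\delta_b). \tag{16}$$

*The first bound.* With $\zeta=y/(V_1V_2)$, formula (10) gives
$$\eta^2:=\frac{1-|\varphi|^2}{q^2}=1-|\zeta|^2+(1-q^2)|1-\zeta|^2.$$
It suffices to prove that $\eta\le1/2$ implies $|1-x|\lesssim q^2\eta$ and $|1-y|\lesssim p^2\eta$. If $\eta\le1/2$, then for $i=1,2$,
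$$2\operatorname{Re}(V_i-1)+|V_i-1|^2=|V_i|^2-1\le|\zeta|^{-2}-1\le2\eta^2.$$

Suppose that $q\le1/2$. Then $|1-\zeta|\lesssim\eta$, so $y=\zeta V_1V_2=1+O(\eta)$ and $\delta_b=b(1-y/V_1)=O(q^2\eta)$. Since $p\asymp R_0\asymp1$, identity (15) gives the claim.

Suppose that $q>1/2$. The bound on $V_2$ gives $\operatorname{Re}\delta_a+\operatorname{Re}\delta_b\lesssim p\eta^2$ and $|\delta_a+2\delta_b|\lesssim p\eta$. Hence $|\delta_a|\lesssim p^{3/2}\eta$ and $|\delta_b|\lesssim p\eta$. The left side of (16) has nonnegative real part and $b\asymp1$, so $\operatorname{Re}\delta_a\lesssim p^2\eta^2$. This improves the bound on $\delta_a$ to $|\delta_a|\lesssim p^2\eta$. Now (16) gives $|1-y|\lesssim p^2\eta$, and $x=(A/a)(Q/\omega)=1+O(\eta)$.

*The other bounds, for $q\le1/2$.* By (15), $|V_1|^2\gtrsim1+|1-x|/q^2$. Since $|H|\le q^2/|V_1|$, this proves (14). If $|V_1|\ge3$, then $|J|\ge w_1^2|V_1|^2-2b\gtrsim q^2|V_1|^2$, and (12) gives $|\partial_R(RH)|\lesssim|V_1|^{-3}$. The same holds if $|V_1|<3$, because $|\partial_R(RH)|\le1$. Therefore, on the torus,
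$$|\varphi^*|=\frac{(1-q^2)\,|\partial_R(RH)-H|}{|1-H|^2}\lesssim\big(1+|s|/q^2\big)^{-3/2},$$
where we used $q^2\lesssim(1+|s|/q^2)^{-1}$ to bound $H$. The integral in (13) is thus $O(q^2)$.

*The other bounds, for $q>1/2$.* Subtract the identity $(W_2-A)^2=(1-2A)^2-4u$ at $(R_0,u_0)$ from the same identity at $(R_0x,u_0y)$. Since $a\le p^2$, this gives $|1-y|\lesssim p^2|V_2|^2$. Hence
$$|\varphi|=(1-q^2)|Q/W_2|\lesssim|V_2|^{-1}\lesssim(1+|t|/p^2)^{-1/2},$$
and the integral is $O(p^2)$. $\square$

Split the blocks into two *halves*, of sizes $\lfloor K/2\rfloor$ and $\lceil K/2\rceil$.

**Proposition 4.5.** *For $n$ large, every event $\mathcal A$ that depends on only one half satisfies $\widehat{\mathbb P}(\mathcal A)\lesssim\mathbb P(\mathcal A)+1/m$.*

*Proof.* A uniform local limit theorem can fail for $\Sigma_l$, whose atom at the origin is too large when $F$ grows slowly. We use size-biasing instead. If $\Sigma_l^*$ has generating function $\varphi^*\varphi^{l-1}$, then

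$$i\,\mathbb P(\Sigma_l=(i,j))=l\,\mathbb P(\Sigma^*_l=(i,j)). \tag{17}$$

Let $K/3\le l\le K$ and $\Delta_n=\sqrt m\,\mathrm{diag}(q^{-2},p^{-2})$. The eigenvalues of the covariance matrix of $\Delta_n^{-1}\Sigma_l$ are bounded above by (11). They are bounded below by (13), on letting $(s,t)\to0$. By (11), the Lyapunov ratio is $O(m^{-1/2})$, and the biased summand multiplied by $\Delta_n^{-1}$ has mean $O(m^{-1/2})$. So every subsequence has a further subsequence along which $\Delta_n^{-1}(\Sigma_l^*-\mathbb E[\Sigma_l])$ converges to a Gaussian law, with covariance between fixed positive bounds.

We now check (3). Where $s^2/q^4+t^2/p^4\le1$, we have $|\varphi|^{l-1}\le\exp(-c|\Delta_n(s,t)|^2)$. By the two bounds in (13), the rest of the torus contributes $O(\det\Delta_n\,e^{-cm}p^2q^2)=O(me^{-cm})$. Lemma 2.1 and (17) therefore give, for $n$ large,

$$\mathbb P(\Sigma_K=(K,F))\gtrsim\frac{p^2q^2}m,\qquad\sup_{i\ge K/4,\ j}\mathbb P(\Sigma_l=(i,j))\lesssim\frac{p^2q^2}m.$$

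Let $X'$ be the sum of the variables $X$ over the half on which $\mathcal A$ depends, and $X''$ the sum over the other half. Conditioning on the former half, we get $\widehat{\mathbb P}(\mathcal A,\,X'\le3K/4)\lesssim\mathbb P(\mathcal A)$. The same bound for the other half, followed by Chebyshev's inequality, gives
$$\widehat{\mathbb P}(X'>3K/4)=\widehat{\mathbb P}(X''<K/4)\lesssim\mathbb P(X''<K/4)\lesssim1/m.\qquad\square$$

**Proposition 4.6.** *Under $\widehat{\mathbb P}$, consider the vectors $z(\mathfrak c)$ of the cells with $k(\mathfrak c)\ge2$. They satisfy (H1) and (H3) with probability tending to $1$. For each $\kappa$, the ratio of the two sides of (H2) is tight. Moreover, $\Theta^4\,\widehat S(K/n)/n\to1$ in probability.*

*Proof.* We have $K\le N\le2K$, where $K=\lambda m$. For the other claims, Proposition 4.5 allows us to work on each half under $\mathbb P$.

Tightness in (H2) follows from Lemma A.2. For a single block, consider
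$$q^4\sum_{\mathfrak c}k(k-1),\qquad q^4\sum_{\mathfrak c,j}z_j^2,\qquad q^3\sum_{\mathfrak c,j}z_j.$$
Cells with $k=1$ do not contribute, and the other cells satisfy $\sum k\le2X$. By (11) and Lemma A.2, these three variables have second moments $O(q^2)$. Their sums over a half thus have variance $O(m)$. Lemma A.1 gives their means, so in probability
$$\sigma^2\sim\frac{6\lambda^2m}{1+q},\qquad\beta^2\sim\frac{\sigma^2}6,\qquad\sum z_j=O_{\mathbb P}(\lambda^{3/2}m^{1/2}).$$
By (2), this yields
$$\Theta^4=\frac{4\beta^4}{\sigma^2}\sim\frac{2K}{3q^2(1+q)}=\frac n{\widehat S(K/n)}.$$

The bound $\min k\ge\lambda m^{-3}$ is trivial if $\lambda\le m^3$. Otherwise $q\le1/2$ for $n$ large, and we apply (14) with $x=\exp(-m^3/\lambda)$ and $y=1$. The expected number of cells with $k\le\lambda m^{-3}$ is at most $eKH(R_0x,u_0)/(1-q^2)\lesssim m^{-1/2}$. $\square$

### 4.4. Scaling limits

For $s,t\in[0,1]$, with cyclic intervals, let
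$$d_Z(s,t)=Z_s+Z_t-2\max\Big(\min_{[s,t]}Z,\ \min_{[t,s]}Z\Big).$$
Let $D^*$ be the largest pseudo-distance bounded by $d_Z$ that vanishes at every pair $s\le t$ with $\mathbf e_s=\mathbf e_t=\min_{[s,t]}\mathbf e$. The Brownian map is $[0,1]/\{D^*=0\}$, equipped with $D^*$ and the image of Lebesgue measure.

We conclude with Le Gall's re-rooting argument [LG, Sec. 8]. It relies on the following identity [LG, Corollary 7.3], in which $U,U'$ are uniform on $[0,1]$ and independent of each other and of $(\mathbf e,Z)$:

$$D^*(U,U')\overset{(d)}=Z_U-\min Z. \tag{18}$$

*Proof of Theorem 1.3.*

*The tree.* In the decorated tree of Lemma 4.3, erase the vertices with exactly one child. Such a vertex has the same label as its child, which follows it in depth-first order. So the distance statements in (P1) and (P3) remain true.

Given the multiset of cells, every reduced tree has the same number of preimages. The reduced tree therefore has the law studied in Sec. 3.

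Fix $\varepsilon>0$. By Proposition 4.6, we can choose the constants in (H1)–(H3), one for each $\kappa$ in (H2), so that all these hypotheses hold with probability at least $1-\varepsilon$ for large $n$. Theorem 3.1 holds for every deterministic sequence with these constants, so we may apply it conditionally on the cells. As $\varepsilon$ is arbitrary, its conclusion holds for the reduced tree, with $\Theta$ replaced by $\Theta_n=(n/\widehat S(K/n))^{1/4}$.

*Tightness.* Let $v_0,\dots,v_K$ be the leaves in depth-first order, and put $v_{K+1}=v_K$. Using distances in $M_n$, define
$$D_n(s,t)=\Theta_n^{-1}\,d_{\rm gr}\big(v_{\lfloor(K+1)s\rfloor},v_{\lfloor(K+1)t\rfloor}\big).$$
By (P3) and the triangle inequality, these functions are asymptotically equicontinuous in probability. From any subsequence we can thus extract another along which, by Skorokhod's representation, the convergence of Theorem 3.1 holds almost surely and $D_n\to D$ uniformly. The limit $D$ is a continuous pseudo-distance, and $D\le d_Z$ by (P3).

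*The bound $D\le D^*$.* Suppose that $s<t$, that $\mathbf e_s=\mathbf e_t$, and that $\mathbf e>\mathbf e_s$ on $(s,t)$. Fix $x\in(s,t)$ and $h\in(\mathbf e_s,\mathbf e_x)$. Let $v$ be the ancestor of $v_{\lfloor(K+1)x\rfloor}$ at height $\lfloor2Th\rfloor$, and let $v_i,\dots,v_j$ be the leaves descending from $v$.

All the vertices of $[v,v_i]$ have the same value of $\vartheta$, so their labels differ by $o(\Theta_n)$. Since $v$ is identified with $v_j$, (P3) gives $d_{\rm gr}(v_i,v_j)=o(\Theta_n)$. Any limit point $(s_h,t_h)$ of $(i/K,j/K)$ thus satisfies $D(s_h,t_h)=0$.

We have $\mathbf e\ge h$ on $[s_h,t_h]$, and this interval contains $x$, so it lies in $(s,t)$. Also $\mathbf e_{s_h}=\mathbf e_{t_h}=h$, because $v$ and the vertex following $v_j$ both have height at most $2Th$. As $h\downarrow\mathbf e_s$ we get $(s_h,t_h)\to(s,t)$, and so $D(s,t)=0$.

The local minima of $\mathbf e$ are almost surely distinct. Hence every interval with $\mathbf e_s=\mathbf e_t=\min_{[s,t]}\mathbf e$ is the union of at most two intervals of the preceding kind. This proves that $D\le D^*$.

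*Conclusion.* Given $M_n$, the vertex $v_\star$ is uniform, and the leaves with indices $\lfloor(K+1)U\rfloor$ and $\lfloor(K+1)U'\rfloor$ are independent and uniform among the other vertices. So the laws of $D_n(U,U')$ and of $\Theta_n^{-1}d_{\rm gr}(v_\star,v_{\lfloor(K+1)U\rfloor})$ are within $O(1/K)$ in total variation.

By (P1), the latter variable converges to $Z_U-\min Z$. By (18), $D(U,U')$ and $D^*(U,U')$ therefore have the same law. Since $D\le D^*$ and both are continuous, $D=D^*$ almost surely.

Finally, match each $s\in[0,1]$ with $v_{\lfloor(K+1)s\rfloor}$, and match $v_\star$ with the time of one of its neighbours. This correspondence has distortion tending to $0$. It carries a coupling of the two measures, up to a mass $O(1/K)$. The Gromov–Hausdorff–Prokhorov convergence follows. $\square$

## Appendix A. On the labels in a cell

In both lemmas, the sums inside expectations run over the cells of one block.

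**Lemma A.1.** *We have*
$$\mathbb E\sum_{\mathfrak c}k(k-1)=\frac6{q^2(1+q)},\qquad\mathbb E\sum_{\mathfrak c,j}z_j=0,\qquad\mathbb E\sum_{\mathfrak c,j}z_j^2=\frac1{q^2(1+q)}.$$

*Proof.* The expected number of copies of a cell in a block is its weight $R_0^{k-1}u_0^f$ divided by $1-q^2=p(1+q)$. We must therefore show that the three weighted sums over all cells equal $6p/q^2$, $0$ and $p/q^2$.

The first is $R_0\,\partial_R^2(RH)$. By (12),
$$J\,(1-\partial_R(RH))=(1-2A-2B)^2-4AB.$$
At $(R_0,u_0)$ we have $\partial_RA=2\omega pq/J$ and $\partial_RB=2\omega q^2/J$. The right side thus vanishes there and has $R$-derivative $-12$. Hence $R_0\,\partial_R^2(RH)=12R_0/J=6p/q^2$.

For the other two sums, we compute
$$\Lambda(\theta)=\sum_{\mathfrak c}R_0^{k-1}u_0^f\sum_{j=1}^ke^{\theta z_j},$$
the series of cells with a marked down-step. At $(R_0,u_0)$, formula (9) reads $P_j=R_0^{-j/2}p^{|j|}/w_1$. Put $\gamma=u_0/w_1^2=q/(1+p)$.

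The table gives the total weight of a region with a marked step starting at level $j$. For a region behind a chord, levels are relative to that chord. What lies behind a marked chord is not counted.

| Region | Marked chord | Marked down-step |
|---|---|---|
| First region | $u_0P_{j+1}P_{-j}=\gamma R_0^{-1/2}p^{\lvert2j+1\rvert}$ | $u_0R_0P_{j+1}P_{1-j}+q^2\mathbf 1_{j=0}=\gamma p^{\lvert2j\rvert}$ |
| Behind a chord | $u_0P_jP_{-j}=\gamma p^{\lvert2j\rvert}$ | $u_0R_0P_jP_{1-j}=\gamma R_0^{1/2}p^{\lvert2j-1\rvert}$ |

The term $q^2=\gamma(1-p^2)$ accounts for marking the distinguished side.

Let $\mathcal E(\theta)$ and $\mathcal O(\theta)$ be the sums of $\gamma p^{|i|}e^{\theta i/2}$ over even and odd $i\in\mathbb Z$ respectively. Decomposing along the chain of regions that leads to the marked step gives, for $\theta$ near $0$,
$$\Lambda=\mathcal E+\frac{\mathcal O^2}{1-\mathcal E}.$$
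Both $\mathcal E$ and $\mathcal O$ are even functions, and $\mathcal E(0)+\mathcal O(0)=1$. Hence $\Lambda'(0)=0$ and
$$\Lambda''(0)=2(\mathcal E+\mathcal O)''(0)=\frac\gamma2\sum_{i\in\mathbb Z}i^2p^{|i|}=\frac p{q^2}.\qquad\square$$

**Lemma A.2.** *For every integer $\kappa\ge1$,*
$$\mathbb E\sum_{\mathfrak c:\ k\ge2}\big(q^2k+q^2\max_jz_j^2\big)^\kappa\lesssim q^2.$$

*Proof.* The cells with $k\ge2$ satisfy $\sum k\le2X$. If $q>1/2$, the claim follows from $|z_j|\le k$ and (11).

Let $q\le1/2$, and code each cell by a tree of paths as in Lemma 4.1. Condition on this tree, on the lengths of the paths and on the positions of their steps $0$. This determines $k$ and $f$. The steps $\pm1$ of each path then form a uniform simple bridge of length at most $2k$, with total displacement $0$ or $1$. The maximal modulus of such a bridge has $L^{2\kappa}$ norm $O(\sqrt k)$.

Every level in the cell is bounded in modulus by $1$ plus the sum of these $f$ maxima. So the conditional mean of $\max_jz_j^{2\kappa}$ is $O(f^{2\kappa}k^\kappa)$. The expectation in the statement is therefore $O(\mathbb E[(q^2X)^\kappa Y^{2\kappa}])$. Since $p\ge1/2$, this is $O(q^2)$ by (11). $\square$
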